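\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{criterion}{Criterion $\bigstar$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\val}{\operatorname{val}_\mu}
\newcommand{\vp}{\operatorname{val}_p}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}
\title[A short proof of Ren's criterion]{A short proof of Ren's non-linearizability criterion over non-Archimedean fields of positive characteristic}
\author{Claude}
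\date{Autonomous unpublished manuscript}
\keywords{Non-linearizability, small divisors, positive characteristic}

\begin{abstract}
Let $f(z)=z(\lambda+\sum_{n\ge1}a_nz^n)$, with $0<|1-\lambda|<1$, be a convergent power series over a complete non-Archimedean field of characteristic $p>0$. In \cite{Ren20}, Ren shows that $f$ is non-linearizable whenever it is ``$k$-dominant'' for some $k\geq1$.

We give a short, self-contained proof of this criterion by way of a necessary and sufficient condition: in a coordinate where $|a_n|\le|1-\lambda|$ for all $n$, the formal conjugacy of $f$ converges if and only if its coefficients are integral. The same method gives short proofs of Ren's theorems on three families of polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A power series over a complete valued field is \emph{convergent} if its radius of convergence is positive. A convergent series $f(z)=z(\lambda+\sum_{n\ge1}a_nz^n)$ is \emph{linearizable} if $h\circ f=\lambda h$ for some convergent series $h(z)=z(1+\sum_{n\ge1}b_nz^n)$. When $\lambda$ is neither zero nor a root of unity, there is exactly one formal series $h$ of this shape solving the equation. We call it the \emph{formal conjugacy} of $f$.

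The convergence of $h$ is a problem of small divisors $1-\lambda^n$. Over $\mathbb C$, sufficient conditions on $\lambda$ were found by Siegel \cite{Sie42} and Brjuno \cite{Brj71}, and Yoccoz \cite{Yoc95} showed that Brjuno's condition is optimal. Herman and Yoccoz \cite{HY83} carried Siegel's theorem over to non-Archimedean fields, which settles the question in characteristic $0$. In positive characteristic the divisors can be exponentially small, and Herman \cite{Her87} expected divergence to be the rule.

\begin{notation}
Throughout, $\cK$ is a complete non-Archimedean field of characteristic $p>0$, and $\lambda\in\cK$ satisfies $0<|1-\lambda|<1$. Such a $\lambda$ is never a root of unity. We write $f$, $a_n$, $h$, $b_n$ as above, with $f\in\cK\ps z$ convergent.
\end{notation}

In this setting Lindahl \cite{Lin04,Lin10} proved that $h$ diverges for $\lambda z+z^2$ with $p$ odd, and for $\lambda z+z^{p+1}$. He also found a family for which it converges.

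\begin{theorem}[\cite{Lin10}, Theorem 3]\label{t:lindahl}
Every convergent series of the form $\lambda z+\sum_{p\mid i}a_{i-1}z^i\in z\cK\ps z$ is linearizable.
\end{theorem}

The main result of Ren \cite{Ren20} is a sufficient condition for non-linearizability that applies to general $f$. We recall it in \S\ref{s:statement} as Criterion~$\bigstar$. It is expressed through sums $\psi_k(r,s)$ over chains of integers, one family for each level $k$. Ren's proof \cite[\S\S3--4]{Ren20} establishes a congruence between translates of these sums. It then uses a matrix recurrence to pass from each level to the next, and finally evaluates $|b_n|$ along a subsequence.

The proof given here needs neither the congruence nor the induction on levels. It derives the criterion from the following statement.

\begin{theorem}\label{t:main}
Let $R>0$ be such that $|a_n|R^n\le|1-\lambda|$ for all $n\ge1$. Then $f$ is linearizable if and only if $|b_n|R^n\le1$ for all $n\ge1$.
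\end{theorem}

The idea is to look at $F(x,z)=h^{-1}(xh(z))$, whose value at $x=\lambda^i$ is the $i$-th iterate of $f$. The points $\lambda^i$ lie extremely close together. If $h$ converges at all, Lagrange interpolation at these points shows that the Taylor coefficients of $F$ at $x=1$ converge on the whole disc $|z|<R$. Inverting a power series gives the same for the coefficients of $h((1+t)z)/h(z)$ as a series in $t$. The Frobenius map then turns convergence into a bound.

The series $F$ also yields a second obstruction, which is not needed for the criterion.

\begin{theorem}\label{t:multiplier}
Suppose that $f$ is linearizable and that $|a_n|\le1$ for all $n$. If $\zeta$ is a fixed point of $f$ with $|\zeta|<1$, then $f'(\zeta)=\lambda^t$ for some $t\in\Zp$.
\end{theorem}

With it we recover the three applications \cite[Theorems 1.5--1.7]{Ren20}, without computing any chain sums.

\begin{theorem}\label{t:binomial}
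Let $n\ge1$ and $a_n\ne0$. Then $\lambda z+a_nz^{n+1}$ is linearizable exactly when $p\mid n+1$.
\end{theorem}

\begin{theorem}\label{t:trinomial}
Let $p\ge5$. Then $\lambda z+a_1z^2+a_{p-1}z^p$ is linearizable exactly when $a_1=0$.
\end{theorem}

\begin{theorem}\label{t:cubic}
Let $p\ge5$. If $|a_1^2-a_2|>|1-\lambda|\,|a_1|^2$, then $\lambda z+a_1z^2+a_2z^3$ is non-linearizable.
\end{theorem}

The last theorem is slightly stronger than Ren's, which requires $|1-a_2/a_1^2|$ to be at least $1$ and different from $|1-\lambda|^{-1}$. We do not treat the remaining cubic polynomials.

Several of our tools have precedents. P\'erez-Marco \cite{PM01}, following Ilyashenko, applied growth estimates for polynomials to the coefficients of formal series in small divisor problems. Interpolation at well distributed non-Archimedean sequences goes back to Amice \cite{Ami64}. The product of small divisors in \eqref{e:W} is essentially computed in \cite{Lin10}. That paper also finds, for certain series as in Theorem~\ref{t:lindahl}, periodic points on the boundary of the linearization disc whose multipliers are powers of $\lambda$. The series $F_1$ of \S\ref{s:integrality} is an analogue of the iterative logarithm of Lubin \cite{Lub94} and Rivera-Letelier \cite{RL03}, and we bound it with the difference operator used by Poonen \cite{Poo14}. No result of these papers enters the proof of the criterion. Theorem~\ref{t:lindahl} is used only for the linearizable examples in \S\ref{s:applications}.

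\section{Preliminaries}\label{s:prelim}

None of our statements is affected by passing to a complete extension of $\cK$. We therefore assume that $\cK$ is algebraically closed and that $|\cK^\times|=\mathbb R_{>0}$. We also assume $f(z)\ne\lambda z$, since otherwise there is nothing to prove.

\begin{notation}
\begin{enumerate}
\item Let $\cO$ be the ring of integers of $\cK$. Put $\mu:=\lambda-1$ and $\val(x):=\ln|x|/\ln|\mu|$. For a polynomial $P$, let $\val(P)$ be the least valuation of a coefficient of $P$. Since $\lambda^{p^k}=1+\mu^{p^k}$, every nonzero integer $s$ satisfies
\begin{equation}\label{e:divisor}
\val(1-\lambda^s)=p^{\vp(s)}.
\end{equation}
\item Put $u:=\gcd\{n\ge1\mid a_n\ne0\}$ and $\tau:=\vp(u)$.
\item Let $\cA\supset\cO\ps z$ be the ring of series in $\cK\ps z$ that converge on $|z|<1$. For $0<\rho<1$ it carries the Gauss norm $\|\sum c_nz^n\|_\rho:=\max|c_n|\rho^n$, which is multiplicative.
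\end{enumerate}
\end{notation}

\begin{notation}[\cite{Ren20}, \S2]
For integers $0\le r<s$ and $k\ge0$, put
\[
\Phi(r,s):=\frac{\text{coefficient of $z^{s+1}$ in $f(z)^{r+1}$}}{\lambda(1-\lambda^s)},
\qquad
\phi_k(r,s):=\sum_{\beta}\prod_{j=0}^{\ell-1}\Phi(u\beta_j,u\beta_{j+1}).
\]
The sum is over all chains of integers $r=\beta_0<\dots<\beta_\ell=s$, of any length $\ell\geq 1$, with $p^k\nmid\beta_j$ for $0<j<\ell$. (In \cite{Ren20} the numerator of $\Phi$ is written out by the multinomial theorem.)
\end{notation}

Put $e_j:=z^{uj+1}$. The operator $Lg:=\lambda^{-1}g\circ f-g$ preserves $z\cK\ps{z^u}$, and
\begin{equation}\label{e:L}
Le_r=(\lambda^{ur}-1)e_r+\sum_{s>r}(1-\lambda^{us})\Phi(ur,us)\,e_s.
\end{equation}
This triangular matrix has only its first diagonal entry equal to zero. Hence $Lh=0$ can be solved within this space, and so $h\in z\cK\ps{z^u}$.

\emph{Rescaling} by $c\in\cK^\times$ means replacing $f(z)$ and $h(z)$ by $c^{-1}f(cz)$ and $c^{-1}h(cz)$. It preserves linearizability, multiplies $a_n$ and $b_n$ by $c^n$, and multiplies $\phi_k(r,s)$ by $c^{u(s-r)}$.

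Finally, define polynomials $P_n\in\cK[x]$ by
\[
F(x,z):=h^{-1}\bigl(xh(z)\bigr)=\sum_{n\ge1}P_n(x)z^n.
\]
Then $P_1(x)=x$, and $F(\lambda^i,z)$ is the iterate $f^{\circ i}(z)$ for every $i\ge0$.

\begin{lemma}\label{l:P}
Suppose that $f\in\cO\ps z$ is linearizable. Then there is $C>0$ such that $P_n(\lambda^i)\in\cO$ and $\val(P_n)\ge-Cn$ for all $n\ge1$ and $i\ge0$.
\end{lemma}

\begin{proof}
The first assertion holds because $f^{\circ i}\in\cO\ps z$. Since $h$ is convergent, there is $c$ with $0<|c|<1$ such that $c^{-1}h(cz)\in z+z^2\cO\ps z$. The compositional inverse of this series lies in the same set. Hence $c^{-1}F(x,cz)=\sum c^{n-1}P_n(x)z^n$ has coefficients in $\cO[x]$, and we take $C=\val(c)$.
\end{proof}

\section{Non-linearizability criterion}

In \S\ref{s:statement} we state the criterion and the two propositions behind it. We deduce the criterion from them in \S\ref{s:deduction}. The second proposition is proved in \S\ref{s:comparison}, and the first in \S\ref{s:integrality}.

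\subsection{Statement of the criterion}\label{s:statement}

\begin{notation}[\cite{Ren20}, Notation 3.1]
For $k\ge0$ and multiples $0\le r<s$ of $p^k$, put
\[
\psi_k(r,s):=\phi_k(r,s)\,\frac{1-\lambda^{us}}{(1-\lambda^{p^{k+\tau}})\lambda^{us-1}},
\qquad
M_k(r,s):=\frac{\val(\psi_k(r,s))}{s-r}.
\]
Let $M_k$ be the infimum of $M_k(r,s)$ over all such pairs $(r,s)$.
\end{notation}

\begin{definition}[\cite{Ren20}, Definition 3.2]
For $k\ge1$, the series $f$ is \emph{$k$-dominant} if
\[
\min_{1\le d\le p-1}M_k(0,dp^k)\le\min_{0\le\ell\le k-1}M_\ell-p^{\tau-1}.
\]
\end{definition}

\begin{criterion}[Ren]
A series $f$ that is $k$-dominant for some $k\ge1$ is non-linearizable.
\end{criterion}

The proof will show more: it is enough that $M_k(0,s)<M_0$ for one $k$ and one positive multiple $s$ of $p^k$.

\begin{proposition}[Integrality property]\label{p:integrality}
If $f$ is linearizable and $a_n\in\mu\cO$ for all $n\ge1$, then $h\in\cO\ps z$.
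\end{proposition}

\begin{proposition}[Comparison property]\label{p:comparison}
If $h\in\cO\ps z$, then $\psi_k(0,s)\in\cO$ for every $k\ge0$ and every positive multiple $s$ of $p^k$.
\end{proposition}

After rescaling by an element of absolute value $R$, Proposition~\ref{p:integrality} is the ``only if'' part of Theorem~\ref{t:main}. The ``if'' part is obvious.

\subsection{Proof of the criterion assuming Propositions~\ref{p:integrality} and~\ref{p:comparison}}\label{s:deduction}

From $\phi_0(0,i)=\Phi(0,ui)=a_{ui}/(\lambda(1-\lambda^{ui}))$ we get
\[
M_0(0,i)=\frac{\val(a_{ui})-p^\tau}{i}.
\]
The infimum of these numbers over $i\ge1$ is finite, because $f$ is convergent and not linear. Rescaling by $c$ adds the same constant $u\val(c)$ to every $M_k(r,s)$, so it does not affect $k$-dominance. We may thus assume that this infimum is $0$. Then $M_0\le0$, and $\val(a_n)\ge p^\tau\ge1$ for all $n\geq 1$.

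If $f$ is linearizable, the two propositions give
\[
M_k(0,s)\ge0\ge M_0
\]
for every $k$ and every positive multiple $s$ of $p^k$. Hence $f$ is not $k$-dominant for any $k$.\qed

\subsection{Proof of Proposition~\ref{p:comparison}}\label{s:comparison}

Put $\eta:=1-\lambda^{p^{k+\tau}}$ and
\[
g:=e_0+\sum_{j\ge1,\ p^k\nmid j}\phi_k(0,j)\,e_j.
\]
Sorting chains by their penultimate term gives, for every $s\ge1$,
\[
\phi_k(0,s)=\Phi(0,us)+\sum_{0<j<s,\ p^k\nmid j}\phi_k(0,j)\Phi(uj,us).
\]
So the off-diagonal terms of \eqref{e:L} contribute $(1-\lambda^{us})\phi_k(0,s)$ to the coefficient of $e_s$ in $Lg$. When $p^k\nmid s$, the diagonal term cancels this. Therefore
\[
Lg=\sum_{s\ge1,\ p^k\mid s}(1-\lambda^{us})\phi_k(0,s)\,e_s
=\eta\sum_{s\ge1,\ p^k\mid s}\lambda^{us-1}\psi_k(0,s)\,e_s,
\]
and we must show that $Lg\in\eta\cO\ps z$.

Expand $g$ in the eigenvectors of $L$:
\[
g=\sum_{j\ge0}c_j\,h(z)^{uj+1},\qquad Lg=\sum_{j\ge0}(\lambda^{uj}-1)c_j\,h(z)^{uj+1}.
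\]
Since $h\in\cO\ps z$, it suffices to prove that
\begin{equation}\label{e:induction}
c_s\in\cO\quad\text{and}\quad(\lambda^{us}-1)c_s\in\eta\cO\qquad\text{for all }s\ge0.
\end{equation}
This holds for $s=0$, as $c_0=1$. Let $s\ge1$ and assume it for smaller indices. Then the coefficient of $e_s$ in $g$ lies in $c_s+\cO$, and the coefficient of $e_s$ in $Lg$ lies in $(\lambda^{us}-1)c_s+\eta\cO$.
\begin{itemize}
\item If $p^k\mid s$, the first coefficient is zero, so $c_s\in\cO$. Moreover $|\lambda^{us}-1|\le|\eta|$ by \eqref{e:divisor}.
\item If $p^k\nmid s$, the second coefficient is zero, so $(\lambda^{us}-1)c_s\in\eta\cO$. Moreover $|\lambda^{us}-1|>|\eta|$ by \eqref{e:divisor}.
\end{itemize}
In both cases \eqref{e:induction} follows.\qed

\section{Proof of the integrality property}\label{s:integrality}

\subsection{Key estimate}

From now on $N=p^k$ denotes a power of $p$, with $k\ge1$. Put
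\begin{equation}\label{e:W}
Q_N(x):=\prod_{j=0}^{N-1}(x-\lambda^j),\qquad
W_N:=\sum_{j=1}^{N-1}\val(1-\lambda^j)=k\Bigl(1-\frac1p\Bigr)N.
\end{equation}
The last equality follows from \eqref{e:divisor}, since for each $i<k$ there are $p^{k-i}-p^{k-i-1}$ indices $j$ with $\vp(j)=i$. What matters is that $W_N/N\to\infty$.

\begin{lemma}\label{l:interpolation}
Let $P\in\cK[x]$ satisfy $\val(P)\ge-W_N$ and $P(\lambda^i)\in\cO$ for $0\le i<N$. Then $P(1+\mu^Ny)\in\cO[y]$.
\end{lemma}

\begin{proof}
Put $Q_{N,i}(x):=Q_N(x)/(x-\lambda^i)$. Division by $Q_N$ and Lagrange's formula for the remainder give
\[
P=S\,Q_N+\sum_{i=0}^{N-1}\frac{P(\lambda^i)}{Q_{N,i}(\lambda^i)}\,Q_{N,i}.
\]
Here $\val(S)\ge-W_N$, because $Q_N$ is monic with coefficients in $\cO$. Also $\val(Q_{N,i}(\lambda^i))=W_N$ by \eqref{e:divisor}, because the differences $j-i$ with $j\neq i$ run through the nonzero classes modulo $N$.

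Now substitute $x=1+\mu^Ny$. As a polynomial in $y$, the factor $x-\lambda^j$ has valuation $\val(1-\lambda^j)<N$ if $0<j<N$, and valuation $N$ if $j=0$. So $Q_N$ and all the $Q_{N,i}$ acquire valuation at least $W_N$, and every term above lies in $\cO[y]$.
\end{proof}

\begin{lemma}\label{l:flow}
Suppose that $f\in\cO\ps z$ is linearizable, and write
\[
F(1+\varepsilon,z)=z+\sum_{j\ge1}F_j(z)\varepsilon^j.
\]
Then $F_j\in z\cA$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Take $C$ from Lemma~\ref{l:P}, and let $N(n)$ be the least $N=p^k$ with $W_N\ge Cn$. As $n\to\infty$ we have $k\to\infty$, and minimality gives $(k-1)(1-1/p)N(n)/p<Cn$. Hence $N(n)/n\to0$.

The coefficient of $z^n$ in $F_j$ is the coefficient of $\varepsilon^j$ in $P_n(1+\varepsilon)$. By Lemmas~\ref{l:P} and~\ref{l:interpolation}, its valuation is at least $-jN(n)$. For fixed $j$ this bound is $o(n)$, so $F_j$ converges on $|z|<1$. Clearly $F_j(0)=0$.
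\end{proof}

\subsection{Proof of Proposition~\ref{p:integrality}}

The hypothesis on the $a_n$ says that $f(z)\equiv z$ modulo $\mu\cO\ps z$. In particular, Lemma~\ref{l:flow} applies. Put $H(z):=h(z)/z$.

\smallskip
\noindent\textbf{Step I}: $F_1/z$ is a unit of $\cA$.

The linear operator $\Delta g:=g\circ f-g$ maps $\cO\ps z$ into $\mu\cO\ps z$. In characteristic $p$ we have $\Delta^Ng=g\circ f^{\circ N}-g$, so $f^{\circ N}(z)-z\in\mu^N\cO\ps z$. Since $\lambda^N=1+\mu^N$, this says that
\[
\frac{P_n(1+\mu^N)-P_n(1)}{\mu^N}\in\cO\qquad\text{for all }n.
\]
Letting $N\to\infty$ gives $P_n'(1)\in\cO$. Thus $F_1/z\in1+z\cO\ps z$, and such a series is already invertible in $\cO\ps z$.

\smallskip
\noindent\textbf{Step II}: $H((1+t)z)/H(z)\in\cA\ps t$.

Consider the following two series without constant term over the ring $\cK\ps z$:
\[
T(\varepsilon):=\frac{F(1+\varepsilon,z)}z-1=\sum_{j\ge1}\frac{F_j(z)}z\,\varepsilon^j,
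\qquad
E(t):=\frac{h((1+t)z)}{h(z)}-1.
\]
The identity $h(F(1+\varepsilon,z))=(1+\varepsilon)h(z)$ reads $E(T(\varepsilon))=\varepsilon$, so $E$ is the compositional inverse of $T$. By Lemma~\ref{l:flow} and Step~I, the coefficients of $T$ lie in $\cA$ and its linear coefficient is a unit of $\cA$. Hence $E$ also has coefficients in $\cA$, and so does $H((1+t)z)/H(z)=(1+E(t))/(1+t)$.

\smallskip
\noindent\textbf{Step III}: $H\in\cO\ps z$.

Fix $N$ and write $H=H_0+\dots+H_{N-1}$, where $H_i$ collects the terms whose exponent is $i$ modulo $N$. Since $(1+t)^N=1+t^N$,
\[
\frac{H((1+t)z)}{H(z)}\equiv\sum_{i=0}^{N-1}(1+t)^i\,\frac{H_i(z)}{H(z)}\pmod{t^N}.
\]
The powers $(1+t)^i$ with $0\le i<N$ form a basis of $\Fp[t]/(t^N)$. So each $H_i/H$ is an $\Fp$-linear combination of the coefficients of $t^0,\dots,t^{N-1}$ on the left. By Step~II, $G:=H_0/H$ lies in $\cA$.

Let $\pi$ be the operator on $\cK\ps z$ that keeps only the terms whose exponent is divisible by $N$. It is $\cK\ps{z^N}$-linear and does not increase Gauss norms. Both $H_0$ and $G^N$ are units of $\cK\ps{z^N}$, so
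\[
\pi(G^{N-1})=\pi\Bigl(\frac{G^N}{H_0}\,H\Bigr)=\frac{G^N}{H_0}\,\pi(H)=G^N.
\]
Therefore $\|G\|_\rho^N\le\|G\|_\rho^{N-1}$, that is, $\|G\|_\rho\le1$, for every $\rho<1$. It follows that $G\in1+z\cO\ps z$, and then $1/G\in\cO\ps z$.

Finally, $H_0\equiv1\pmod{z^N}$ gives $H\equiv1/G\pmod{z^N}$. So $b_n\in\cO$ for all $n<N$. Since $N$ is an arbitrary power of $p$, this proves the proposition, and with it Theorem~\ref{t:main} and Criterion~$\bigstar$.\qed

\section{Proof of Theorems~\ref{t:multiplier}--\ref{t:cubic}}\label{s:applications}

By \eqref{e:divisor}, the map $t\mapsto\lambda^t$ extends continuously to $\Zp$. Its image $\Lambda$ is the closure of $\{\lambda^j\mid j\ge0\}$, and is a subgroup of $1+\mu\Fp\ps\mu$. For odd $p$, an element $\kappa=1+t\mu+\cdots$ of $\Lambda$, with $t\in\Fp$, satisfies
\begin{gather}
\kappa\equiv1+t\mu+\tfrac12t(t-1)\mu^2\pmod{\mu^3},\label{e:second}\\
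\kappa\in\Fp\ps{\mu^p}\quad\text{if }t=0.\label{e:power}
\end{gather}

\subsection{Proof of Theorem~\ref{t:multiplier}}

We may assume $\zeta\ne0$. Put $\kappa:=f'(\zeta)$. Take $C\ge\val(\zeta)$ as in Lemma~\ref{l:P}, and put $\delta:=\val(\zeta)/C\in(0,1]$. Write $Q_N(x)=\sum_i\alpha_ix^i$ and consider
\[
g(z):=\sum_i\alpha_if^{\circ i}(z)=\sum_{n\ge1}\gamma_nz^n\in\cO\ps z.
\]
By the chain rule, $g'(\zeta)=Q_N(\kappa)$. If $P_n(x)=\sum_\ell P_{n,\ell}x^\ell$, then
\[
\gamma_n=\sum_i\alpha_iP_n(\lambda^i)=\sum_\ell P_{n,\ell}\,Q_N(\lambda^\ell).
\]
We have $\val(Q_N(\lambda^\ell))\ge W_N$, because the differences $\ell-j$ with $0\le j<N$ cover all classes modulo $N$. Hence
\[
\val(\gamma_n)\ge\max\{0,\,W_N-Cn\}\ge\delta(W_N-Cn)=\delta W_N-n\val(\zeta).
\]
It follows that $\val(Q_N(\kappa))=\val(g'(\zeta))\ge\delta W_N-\val(\zeta)$. So one of the $N$ factors $\kappa-\lambda^j$ has valuation at least $(\delta W_N-\val(\zeta))/N$. This tends to infinity with $N$, and therefore $\kappa\in\Lambda$.\qed

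\subsection{Proof of Theorem~\ref{t:binomial}}

If $p\mid n+1$, Theorem~\ref{t:lindahl} applies. Suppose that $p\nmid n+1$ and that $f$ is linearizable.

\smallskip
\noindent\textbf{Case I}: $p\mid n$. Rescale so that $a_n=\mu$. Then $b_n=\mu/(\lambda(1-\lambda^n))$ is not in $\cO$, contrary to Proposition~\ref{p:integrality}.

\smallskip
\noindent\textbf{Case II}: $p\nmid n$. Then $p$ is odd. Rescale so that $a_n=1$. A root of $\zeta^n=-\mu$ is a fixed point with multiplier $1-n\mu$. Theorem~\ref{t:multiplier} and \eqref{e:second} give $n(n+1)=0$ in $\Fp$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{t:trinomial}}

If $a_1=0$, Theorem~\ref{t:lindahl} applies. Suppose that $a_1\ne0$ and that $f$ is linearizable. Rescale so that $\max\{|a_1|,|a_{p-1}|\}=1$. The nonzero fixed points are the roots of $\mu+a_1\zeta+a_{p-1}\zeta^{p-1}$, and $f'(\zeta)=\lambda+2a_1\zeta$.

\smallskip
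\noindent\textbf{Case I}: $|a_1|=1$. The Newton polygon gives a root with $|\zeta|=|\mu|$. Then $a_1\zeta\equiv-\mu\pmod{\mu^{p-1}}$, so $f'(\zeta)\equiv1-\mu\pmod{\mu^3}$. This contradicts Theorem~\ref{t:multiplier} and \eqref{e:second}.

\smallskip
\noindent\textbf{Case II}: $|a_1|<1$. All the roots $\zeta_1,\dots,\zeta_{p-1}$, listed with multiplicity, lie in the open unit disc. The numbers $y_j:=a_1\zeta_j/\mu$ are the roots of $1+y+dy^{p-1}$ for some $d\ne0$, so
\[
\sum_jy_j=0,\qquad\prod_jy_j=\frac1d,\qquad\sum_j\frac1{y_j}=-1.
\]
By Theorem~\ref{t:multiplier}, $f'(\zeta_j)/\lambda=1+2\mu y_j/\lambda$ lies in $\Lambda$. In particular $y_j\in\Fp\ps\mu$.

Suppose that no $y_j$ is a unit. By \eqref{e:power}, every $\mu y_j/\lambda$ lies in the field $\Fp\ls{\mu^p}$. Then so does the sum of their inverses, which is $-\lambda/\mu$. This is absurd.

Hence some $y_j$ is a unit, and $d=-(1+y_j)/y_j^{p-1}\in\Fp\ps\mu$. The formula for the product now shows that all the $y_j$ are units. So $y_j^{p-1}\equiv1$, and hence $y_j\equiv-1-d\pmod\mu$, for every $j$. Then $0=\sum_jy_j\equiv-y_1\pmod\mu$, although $y_1$ is a unit.\qed

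\subsection{Proof of Theorem~\ref{t:cubic}}

Suppose that $f$ is linearizable. The hypothesis is invariant under rescaling, so we may assume $\max\{|a_1|,|a_2|\}=1$. The nonzero fixed points are the roots of $\mu+a_1\zeta+a_2\zeta^2$.

\smallskip
\noindent\textbf{Case I}: $|a_1|=1$. Rescale so that $a_1=1$. There is a root $\zeta\equiv-\mu\pmod{\mu^2}$, and
\[
f'(\zeta)=1-\mu+a_2\zeta^2\equiv1-\mu+a_2\mu^2\pmod{\mu^3}.
\]
Theorem~\ref{t:multiplier} and \eqref{e:second} give $|1-a_2|\le|\mu|$, contrary to the hypothesis.

\smallskip
\noindent\textbf{Case II}: $|a_1|<1$. Both roots $\zeta_1,\zeta_2$ lie in the open unit disc, and
\[
f(z)=z+\mu z(1-z/\zeta_1)(1-z/\zeta_2).
\]
Their multipliers are $1+\mu(y-1)$ and $1+\mu(y^{-1}-1)$, where $y:=\zeta_1/\zeta_2$. Both lie in $\Lambda$ by Theorem~\ref{t:multiplier}, so $y$ is a unit of $\Fp\ps\mu$. Let $\sigma$ be its constant term. By \eqref{e:second}, modulo $\mu^2$ we have
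\[
y\equiv\sigma+\tfrac12(\sigma-1)(\sigma-2)\mu,\qquad
y^{-1}\equiv\sigma^{-1}+\tfrac12(\sigma^{-1}-1)(\sigma^{-1}-2)\mu.
\]
Multiplying these congruences gives $3(\sigma-1)^2/(2\sigma)=0$, so $\sigma=1$. By \eqref{e:power}, both $\mu(y-1)$ and $\mu(y^{-1}-1)$ lie in $\Fp\ls{\mu^p}$. If $y\ne1$, this field contains their quotient $-y$, hence $y-1$, hence $\mu$, which is absurd.

So $y=1$, and after rescaling $f(z)=z+\mu z(1-z)^2$. By Proposition~\ref{p:integrality}, $h\in\cO\ps z$, and therefore
\[
\mu h=h\circ f-h\equiv\mu z(1-z)^2h'\pmod{\mu^2}.
\]
The reduction $\widetilde h$ of $h$ to the residue field thus satisfies $\widetilde h=z(1-z)^2\,\widetilde h'$. Put $w:=z/(1-z)$ and write $\widetilde h=wY(w)$, so that $Y(0)=1$. The equation becomes $dY/dw=Y$. But the $p$-th derivative of any power series vanishes in characteristic $p$, so $Y=0$, a contradiction.\qed

\begin{remark}
Theorem~\ref{t:trinomial} does not extend to $p=3$. For any odd $p$, put $c:=\lambda^{1/(p-1)}\in\Lambda$. By Theorem~\ref{t:lindahl} and \S\ref{s:prelim}, the polynomial $cz+z^p$ has a convergent conjugacy of the form $zB(z^{p-1})$. Raising the conjugacy equation to the power $p-1$ and putting $w=z^{p-1}$ shows that $wB(w)^{p-1}$ linearizes
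\[
w(c+w)^{p-1}=\lambda w-c^{p-2}w^2+\dots+w^p.
\]
For $p=3$ this is $\lambda w-cw^2+w^3$. The example also shows that Lindahl's conjecture, in the form quoted in \cite[Conjecture 1.4]{Ren20}, needs amending for odd $p$: not every linearizable polynomial is of the kind in Theorem~\ref{t:lindahl}.
\end{remark}

\end{document}
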